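# Bubble coalescence in heteropolymer DNA: Two vicious walkers in opposite random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the merging of two DNA bubbles across an inhomogeneous barrier of $N$ base-pairs. For an arbitrary sequence we prove a Kramers law, with an explicit error bound, for the joint distribution of the coalescence time and position. For a random sequence at or below its melting temperature we determine the Kramers prefactor up to bounded factors. It is of order $N(\mu+N^{-1/2})^{(3-\sqrt5)/2}$, where $\mu$ is the mean binding free energy per base-pair. The same expression gives the number of sites at which the bubbles are likely to merge. At the melting point there are only about $N^{(1+\sqrt5)/4}$ such sites, although all meeting points have the same Boltzmann weight. The proofs combine a resistor network with two decompositions of the free energy landscape.

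## Introduction

On heating, double-stranded DNA opens first where it is rich in weak AT base-pairs (bps). The resulting bubbles grow and merge until the strands separate [1]. Novotný et al. [2] proposed to isolate one merging event in a construct where two open zones flank a closed barrier. The two zipping forks are then vicious walkers in opposite potentials. For a homopolymer barrier the potentials are linear, and references [2,3] solved the problem by a similarity transform followed by antisymmetrisation. Below the melting temperature they found a Kramers-type coalescence time and an almost flat distribution of the coalescence position. For other sequences the transform does not produce identical walkers, and these papers offer numerical methods instead.

The closest analytical work with disorder is that of Fisher, Le Doussal and Monthus [4] on the random field Ising chain, whose domain walls move in opposite Sinai potentials and annihilate on contact. Their renormalisation group gives the meeting time on a logarithmic scale. Both [2] and [4] note that the Arrhenius factor is the same for all meeting points. This factor therefore cannot select the position, and it does not give the prefactor of the time.

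Here we treat both quantities. We first reduce the problem, for any sequence, to the current in a resistor network. For a random sequence with mean binding free energy $\mu\ge0$, in units of $k_BT$, we then prove that this current and the effective number of coalescence sites are both of order
$$M=N\,(\mu+N^{-1/2})^{2-\phi},\qquad \phi=\frac{1+\sqrt5}{2}.\tag{1}$$

The golden mean $\phi$ is familiar in Sinai landscapes. It appears in Fisher's cluster moments for the random transverse-field Ising chain [5], and in a persistence exponent predicted in [6] and proved by Cheliotis [7]. Devulder [8] carried that exponent over to functionals of a single walker. To our knowledge, its role in the rate and location of a two-walker reaction has not been established before.

## Formulation of the problem

We use the lattice model of reference [2] under the assumptions of its analytical part: the soft zones stay open, and they are long enough for the loop factors to be set to one. Breaking bp $i$ costs a free energy $g_i$, in units of $k_BT$. The forks sit at $0\le x\le y\le N$. With the zipping rate as unit, the jump rates are
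$$x\to x+1:\ e^{-g_{x+1}},\qquad y\to y-1:\ e^{-g_y},\qquad x\to x-1,\ \ y\to y+1:\ 1.\tag{2}$$
Jumps out of $[0,N]$ are forbidden. The process starts at $(0,N)$ and stops on the *diagonal* $x=y$, at time $\mathcal T$ and position $Q$. We want $\tau=\langle\mathcal T\rangle$ and $\rho(z)=\mathrm{Prob}(Q=z)$. The symbols $\langle\cdot\rangle$ and $\mathrm{Prob}$ refer to thermal noise at fixed sequence.

Put $V(x)=g_1+\dots+g_x$. The closed segment $(x,y)$ has binding energy $G(x,y)=V(y)-V(x)$, and the rates obey detailed balance with the weight $w=e^G$. Let $o=(a,b)$ maximise $G$, and assume $D=G(a,b)>0$. Then $a$ minimises $V$ on $[0,b]$, and $b$ maximises $V$ on $[a,N]$. The largest secondary barrier is
$$D'=\max\Big\{\max_{x\le y\le a}G(x,y),\ \max_{a\le x\le y\le b}[-G(x,y)],\ \max_{b\le x\le y}G(x,y)\Big\}.\tag{3}$$
We define the partition function, the gap and an error parameter by
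$$Z=\sum_{x<y}e^{G(x,y)},\qquad \Delta=D-D',\qquad \eta=N^2e^{-\Delta/2}.\tag{4}$$

By a *random sequence* we mean independent, identically distributed $g_i$ with mean $\mu\ge0$ and $1/A\le|g_i|\le A$, for a fixed $A\ge1$. A random AT/GC copolymer, at a temperature between the melting points of the two pure polymers, is an example when $\mu\ge0$. Its own melting point is $\mu=0$. The law of $g_i$ may depend on $N$.

Sequence averages and probabilities are written $\mathbb E$ and $\mathbb P$. Constants $c,C>0$ depend only on $A$ unless indicated. For random quantities, $U\lesssim U'$ means that for each $\epsilon>0$ there is a constant $C_\epsilon$ with $\mathbb P(U\le C_\epsilon U')\ge1-\epsilon$ for all large $N$. We write $U\asymp U'$ if this holds in both directions.

## Network description and solution for an arbitrary sequence

Join neighbouring states by an edge whose conductance is the weight $w$ of the shorter segment. Each of the $2N$ edges touching the diagonal then has conductance one. Let $h(v)$ be the probability of reaching $o$ from $v$ before the diagonal, and set
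$$J(z)=h(z-1,z)+h(z,z+1),\qquad \mathcal J=\sum_{z=0}^NJ(z)\le2N,\qquad \tau_K=Z/\mathcal J,\tag{5}$$
where non-existent states are omitted. Write $R$ for effective resistance, with the diagonal treated as one node. We use the following standard facts [9,10].

- If the walk is stopped on a set $U$, its mean time at $v$ is at most $w(v)R(v,U)$, from any starting state.
- The function $h$ is the voltage when $o$ is held at one and the diagonal at zero. The total current is $\mathcal J=1/R(o,\mathrm{diag})$, and no edge carries more.
- Starting from $o$, the mean time at $v$ before coalescence is $w(v)h(v)/\mathcal J$.
- $R$ obeys the triangle inequality, and is at most the energy of any unit flow.

*Relaxation.* Call a state $v=(x,y)$ with $x<y$ *central* if $x<b$ and $y>a$. From a central state, move $x$ to $a$ and then $y$ to $b$. The first leg does not end at a lower $G$ than it starts. So by equation (3), $G\ge G(v)-D'$ along the whole path.

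Any other state has $G(v)\le D'$, and moving $x$ up to $y$ again keeps $G\ge G(v)-D'$. These paths have at most $2N$ edges, so
$$R(v,U)\le 2Ne^{D'}/w(v),\tag{6}$$
where $U=\{o\}$ for central $v$ and $U$ is the diagonal otherwise.

There are at most $N^2$ states off the diagonal. Hence the mean time to reach $o$ or the diagonal, from anywhere, is at most $t_{\rm rel}=2N^3e^{D'}$. For central $v$ we also have $1-h(v)\le\mathcal J\cdot2Ne^{D'}/w(v)$, by adding the voltage drops along the path. For the other states $w(v)\le e^{D'}$. Since $Z\ge e^D$, we obtain
$$t_{\rm rel}\le4\eta^2\tau_K,\qquad \sum_{x<y}w(1-h)\le4\eta^2Z.\tag{7}$$

*Start at $o$.* Let $\mathcal T_o$ and $Q_o$ be the coalescence time and position for this start. By the third fact, $Q_o$ has exactly the law $J(z)/\mathcal J$. Moreover $\langle\mathcal T_o\rangle=\sum wh/\mathcal J$, which lies between $(1-4\eta^2)\tau_K$ and $\tau_K$.

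The time $\mathcal T_1$ of the last departure from $o$ has mean $\sum wh^2/\mathcal J$. Equation (7) therefore gives
$$\langle\mathcal T_o-\mathcal T_1\rangle\le4\eta^2\tau_K,\qquad 0\le\tau_K-\langle\mathcal T_1\rangle\le8\eta^2\tau_K.$$

The excursions from $o$, indexed by the time spent at $o$, form a Poisson process. The index $\Lambda$ of the first excursion that ends on the diagonal is exponential and independent of $Q_o$. Put $\mathcal E=\Lambda/\langle\Lambda\rangle$. Given $\Lambda$, the time $\mathcal T_1$ is $\Lambda$ plus a compound Poisson sum of returning excursions, and its mean is $\langle\mathcal T_1\rangle\mathcal E$.

By the Markov property, the mean square duration of an excursion is at most $2t_{\rm rel}$ times its mean duration. The conditional variance of $\mathcal T_1$, averaged over $\Lambda$, is thus at most $2t_{\rm rel}\langle\mathcal T_o\rangle\le8\eta^2\tau_K^2$. Adding the three errors,
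$$\langle|\mathcal T_o/\tau_K-\mathcal E|\rangle\le3\eta+12\eta^2.\tag{8}$$

*Start at $(0,N)$.* By detailed balance, the process from $o$ occupies $v$ at any given time with probability at most $w(v)e^{-D}$. Summing the flux into the diagonal gives $\mathrm{Prob}(\mathcal T_o\le t)\le2Nte^{-D}$.

The same bound holds for $\mathcal T$. Indeed, two copies of a fork can be run independently until they meet and together afterwards. The segment started from $(0,N)$ then always contains the one started from $o$. With Markov's inequality,
$$\mathrm{Prob}(\text{diagonal before }o)\le\min_{t>0}\big(t_{\rm rel}/t+2Nte^{-D}\big)=4\eta.\tag{9}$$

*Growth paths.* We shall also need a lower bound on the current. A *growth path* leads from $(z,z)$ to a state $v$ by adding one bp at a time. Its *cost* is $\sum(y-x+1)e^{-G(x,y)}$, summed over its states. If $n$ distinct sites $z$ have growth paths to $v$ of cost at most $R_0$, then
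$$R(v,\mathrm{diag})\le R_0/n.\tag{10}$$
To see this, send a flow $1/n$ along each path. An edge $e$ with shorter end $(x,y)$ has resistance $r_e=e^{-G(x,y)}$. It is used by $k_e\le y-x+1$ paths, since their sites lie in $[x,y]$. The energy is $n^{-2}\sum_er_ek_e^2=n^{-2}\sum_{\rm paths}\sum_{e\in\rm path}r_ek_e\le R_0/n$.

## Continuous description of a random barrier

Put $L=1/(\mu+N^{-1/2})$, so that $M=NL^{\phi-2}$. To prove a relation $\lesssim$, it suffices to prove it along a further subsequence of any given subsequence of $N$. We use this freely.

By Donsker's theorem, $(L/N)V(\lfloor Nt\rfloor)$ converges along subsequences to a Brownian motion with drift, or to a line of positive slope. For the limit, the maximising pair $(a,b)$ is almost surely unique. In the Brownian case this follows from [11]: a continuous Gaussian field on a compact set, with non-degenerate increments between distinct points, has a unique maximum. We apply it on each set $y-x\ge1/n$.

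Uniqueness implies $D'<D$, since equality in any term of equation (3) would give a second maximiser. Both $D$ and $D'$ are continuous at such a path. Thus
$$D\asymp\Delta\asymp N/L=\mu N+\sqrt N,\tag{11}$$
and $N^p\eta\to0$ in probability for every $p$. It remains to prove
$$\sum_zJ(z)^q\lesssim M\quad(\text{each fixed }0<q\le\tfrac14),\qquad\qquad \mathcal J\gtrsim M.\tag{12}$$

Suppose first that $\mu$ stays away from zero, so that $M\asymp N$. The first bound follows from $J\le2$. For the second, call $z$ good if, for every $n$, the $n$ bps adjacent to $z$ on either side have total energy at least $\mu n/2-K$. By Hoeffding's inequality, the probability that $z$ is not good tends to zero as $K\to\infty$, uniformly in $N$. Also $(b-a)/N\to1$. So for large $K$, with probability close to one, $[a,b]$ contains at least $N/2$ good sites. Their growth paths to $o$ have bounded cost, and equation (10) applies.

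From now on let $\mu\to0$. Let $\delta$ be the positive root of $\mathbb Ee^{-2\delta g_1}=1$, with $\delta=0$ if $\mu=0$. Taylor expansion gives $c\mu\le\delta\le C\mu$. Let $B$ be Brownian motion with unit variance and drift $\delta$. Its scale function $S$, and a related density $\nu$, are
$$S(u)=\frac{1-e^{-2\delta u}}{2\delta}\le u,\qquad \nu(u)=\frac{S'(u)}{S(u)^2}=\frac{\delta^2}{\sinh^2\delta u}\le\frac1{u^2}.\tag{13}$$
Formulae at $\delta=0$ are understood as limits.

Since $\mathbb ES(g_1)=0$, the law of $S(g_1)$ is a mixture of centred two-point laws. Skorokhod's construction therefore represents the steps of $V$ as successive exits of $B$ from independent random intervals. This gives times $0=t_0<t_1<\dots$ with $\mathbb Et_1\ge c$ and
$$V(n)=B(t_n),\qquad |B(t)-V(n)|\le A\quad\text{for }t_n\le t\le t_{n+1}.\tag{14}$$

## Upper bound on the current: growth from one site

Fix $z$ and extend the sequence to all integers. Embed the walks $V(z)-V(z-n)$ and $V(z+n)-V(z)$ in independent copies $B_1,B_2$ of $B$. We reveal these two paths in turns. The procedure is a one-quadrant version of the Dalang–Walsh algorithm [12], which Dalang and Mountford [13] used for the ruin problem of additive Brownian motion.

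Let $B_i$ denote the current value on side $i$, and $m_i$ its maximum so far. For an integer $K\ge0$ define the *slacks* and the *height*,
$$j_1=K+B_1+m_2,\qquad j_2=K+B_2+m_1,\qquad H=K+m_1+m_2.\tag{15}$$
A turn of side $i$ runs $B_i$ until $j_i=0$. If the height rises to $H'$ during the turn, the other slack gains $H'-H$. By the gambler's ruin formula,
$$\mathbb P(H'\ge u)=S(j_i)/S(u),\qquad u>H.$$

Stage $K$ consists of alternating turns until both slacks vanish, and $H_K$ denotes its final height. Stage $0$ is empty, with $H_0=0$. Stage $K+1$ continues from the end of stage $K$, so it starts with $j_1=j_2=1$ and height $H_K+1$. A stage with bounded height ends after finitely many turns almost surely, because the slacks, and with them the chance of a further gain, tend to zero.

*Reaching a given height.* The function
$$\chi(s)=\frac{(\phi-1)s^\phi+\phi\,s^{1-\phi}}{\sqrt5}=1+\int_s^1(u-s)\,\chi(u)\,\frac{du}{u^2}\tag{16}$$
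is decreasing on $(0,1]$ and at most $s^{1-\phi}$ there. The integral form holds because $\chi(1)=1$, $\chi'(1)=0$ and $\chi''=\chi/s^2$. The last identity uses $\phi(\phi-1)=1$.

We claim that, from a state with $H<H_*$, the current stage reaches height $H_*$ with probability at most
$$\Phi=(j_1+j_2)\,\chi(H/H_*)/S(H_*).\tag{17}$$
Consider a turn of side 1. Add the probability of reaching $H_*$ in this turn to the mean of the new $\Phi$ on the event $H'<H_*$. By equations (13) and (16), the sum is at most
$$\frac1{S(H_*)}\Big[j_1+j_2\,\chi(H/H_*)+j_1\int_H^{H_*}(u-H)\,\chi(u/H_*)\frac{du}{u^2}\Big]=\Phi.$$
Side 2 is symmetric, and induction on the number of turns proves the claim.

Take $\ell=\lceil\epsilon L\rceil$ with $0<\epsilon<1$. Then $\delta\ell\le C$, so $S(\ell)\ge c\ell$. Let $K_*$ be the last stage $K\le\ell$ that ends with $m_1+m_2<\ell$. For any such stage,
$$\mathbb P(K_*=K\mid\text{stages }0,\dots,K)\le C(K+1)(H_K+1)^{1-\phi}\,\ell^{\phi-2}.\tag{18}$$
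For $K<\ell$ this is equation (17) with $H_*=\ell+K+1$. For $K=\ell$ we have $H_K+1\le3\ell$, so the right-hand side exceeds one if $C$ is large.

*A cut around $z$.* Let $n_1,n_2$ be the numbers of lattice steps completed by the end of stage $K_*$. Consider the rectangle $z-n_1\le x\le z\le y\le z+n_2$. Both slacks vanish, so by equation (14) every edge that leaves it by lengthening the segment has conductance at most $e^{A-K_*}$.

The slacks were never negative. Hence $V$ varies by at most $2K_*+m_1+m_2<3\ell$ on $[z-n_1,z+n_2]$. If $D\ge3\ell$, this interval cannot contain $[a,b]$.

The true forks may move past $z$, so we compare them with forks confined to $x\le z\le y$ by suppressing the offending jumps. Under the coupling used for equation (9), the confined segment contains the true one. If the true process reaches $o$ before the diagonal, the confined one therefore leaves the rectangle before reaching $(z,z)$.

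Summing over the two neighbours of $(z,z)$ shows that $J(z)$ is at most the effective conductance, in the confined network, from $(z,z)$ to the outside of the rectangle. This is at most the total conductance of the cut:
$$J(z)\le(n_1+n_2+2)\,e^{A-K_*}\qquad\text{if }D\ge3\ell.\tag{19}$$

*Averaging.* Let $\theta_{i,k}$ be the first step at which walk $i$ leaves $[-2^k,2^k]$. The mean exit time of $B$ from $(-u,u)$ is at most $u^2$, so Wald's identity gives $\mathbb E\theta_{i,k}\le C4^k$.

Up to the end of any stage $K$ we have $|B_i|\le H_K$. Choosing $k$ with $2^{k-1}<H_K+1\le2^k$, we see that the step numbers at the end of that stage satisfy
$$(n_1+n_2+2)^{1/4}(H_K+1)^{1-\phi}\le\Theta\equiv\sum_{i=1,2}\ \sum_{k\ge0}\theta_{i,k}^{1/4}\,2^{(k-1)(1-\phi)}.$$
Here $\mathbb E\Theta\le C$, because $\phi>3/2$. For $q\le1/4$, equations (18) and (19) now give
$$\mathbb E\big[J(z)^q;\,D\ge3\ell\big]\le C\ell^{\phi-2}\,\mathbb E\Theta\sum_{K\ge0}(K+1)e^{-qK}\le C_q\,\ell^{\phi-2}.\tag{20}$$
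By equation (11), the event $D\ge3\ell$ has probability close to one for small $\epsilon$. Summing over $z$ and applying Markov's inequality proves the first bound in equation (12).

## Lower bound on the current: a tree of slopes

We now construct of order $M$ growth paths of bounded cost.

An *$H$-slope* is Brownian motion with drift $\delta$, started at zero, conditioned not to return there, and stopped on reaching $H$. It is a diffusion with drift $\delta\coth\delta u$ and scale function $-\delta\coth\delta u$. In particular its drift is positive, and it returns from level $u$ to $u'<u$ with probability at most $u'/u$. Slopes of Brownian paths go back to Neveu and Pitman [14]. We need two results of excursion theory [15–17].

1. Stop $B$ when it first exceeds its running minimum by $H$. The part of the path after that minimum is an $H$-slope.
2. The excursions of an $H$-slope below its running maximum form a Poisson process. Their levels $m$ and depths $d$ have intensity $\nu(d)$ on $0<d<m<H$. Given these, all the rising and falling halves are independent. They are $d$-slopes and mirror images of $d$-slopes, respectively.

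The intensity follows from the scale function, since excursions from $m$ deeper than $d$ occur at rate $\delta\coth\delta d-\delta\coth\delta m$.

Call the rising halves the *children* of the slope. Fix a large constant $r$, and let $N$ be large enough that $\delta\le1/r$. Starting from a root of height $H\ge r$, decompose every slope of height at least $r$ into its children. The descendants of height less than $r$ are the *leaves*. They occupy disjoint time intervals. The tree has finite depth, since generation $k$ contains on average at most $(H/r)^{2k}/k!$ slopes of height at least $r$.

*The weight of the leaves.* Let $\psi$ solve $\psi''=\nu\psi$ with $\psi(u)\sim u^\phi$ at zero. This function is positive and convex. For $\delta>0$, $\delta^\phi\psi$ depends only on $\delta u$, and it is asymptotically linear because $\nu$ decays exponentially. With $\hat H=\min(H,1/\delta)$ we therefore have
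$$\psi(H)=\int_0^H(H-u)\nu(u)\psi(u)\,du,\qquad c\le\frac{\psi(H)}{H\hat H^{\phi-1}}\le C,\qquad \psi''(u)\le Cu^{\phi-2}e^{-\delta u}.\tag{21}$$

Give a leaf of height $d$ the weight $\psi(d)$. Let $W(H)$ be the total weight of the leaves of an $H$-slope, with $W(H)=\psi(H)$ if $H<r$. Then
$$\mathbb EW(H)=\psi(H),\qquad \mathbb EW(H)^2\le2\psi(H)^2.\tag{22}$$
To prove this, cut the tree at a finite generation, treat that generation as leaves, and use induction. The mean follows from equation (21). The Poisson variance formula gives
$$\mathrm{Var}\,W(H)\le2\int_0^H(H-u)\,\psi\psi''\,du\le\int_0^H(H-u)\,(\psi^2)''\,du=\psi(H)^2.$$
This uniform bound and the finite depth allow the cut to be removed.

The children of height at most $\epsilon H$ contribute a mean weight
$$W_\epsilon=\psi(\epsilon H)+(1-\epsilon)H\psi'(\epsilon H)\ge\psi(\epsilon H)/\epsilon,\tag{23}$$
by convexity. The variance of their contribution is at most $2\psi(\epsilon H)W_\epsilon\le2\epsilon W_\epsilon^2$. Chebyshev's inequality and equation (21) give, uniformly in $H$, $r$ and $\delta$,
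$$\mathbb P\big(W(H)\ge c\,\epsilon^{\phi-1}\psi(H)\big)\ge1-8\epsilon.\tag{24}$$

*Counting base-pairs.* Let $\kappa(t,t')$ be the largest number of non-overlapping subintervals of $[t,t']$ over each of which $B$ changes by at least $1/A$ in absolute value. Assign to a time in $[t_n,t_{n+1})$ the site $n$. Since $|g_i|\ge1/A$, the times $t\le t'$ then correspond to a segment of length at most $\kappa(t,t')+1$. Its binding energy is at least $B(t')-B(t)-2A$.

For a stretch of a slope between first passages through two levels at most $k$ apart, with $k\ge1$,
$$\mathbb P(\kappa>j)\le Ck/\sqrt j.\tag{25}$$
Indeed, $\kappa$ is at most the number of moves of the path between neighbouring points of a grid of mesh $1/(3A)$. These moves go upwards with probability at least $1/2$, so the first-passage bound for the simple random walk applies.

*Regular children.* Shift a parent so that it runs from level $0$ to level $H$. Let $\sigma(u)$ be its first-passage time through $u$, with $u$ clipped to $[0,H]$. We call a child with parameters $(m,d)$ *regular* if:

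- (a) $d\ge4A$ and $m+\sqrt d\le H$;
- (b) from the end of the child until $\sigma(m+\sqrt d)$, the parent stays above $m-d/2$;
- (c) for $u=m,2m,4m,\ldots\le H$, the parent stays above $\sqrt u$ once the child has ended and level $u$ has been reached;
- (d) $\kappa\big(\sigma(m-k),\sigma(m+k)\big)\le k^4$ for $k=d,2d,4d,\dots$

Given an excursion at $(m,d)$, the rest of the parent is an independent $H$-slope, by the Palm formula for Poisson processes. Suppose (a) holds. Condition (b) fails with probability at most $2/\sqrt d$, because the drift is positive. Condition (c) fails with probability at most $\sum u^{-1/2}\le C/\sqrt d$.

For (d), split the stretch into the two halves of the excursion and the parts before and after it. Joining the four pieces adds at most three to the sum of their counts. Equation (25) then bounds the failure probability by $\sum C/k\le C/d$. Altogether, whenever $m+\sqrt d\le H$, the child is irregular with probability at most $C/\sqrt d$.

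The time interval $(t,t')$ of a regular child can be enlarged continuously to that of its parent while keeping
$$B(t')-B(t)\ge\tfrac12\,\kappa(t,t')^{1/8}.\tag{26}$$
This takes three moves.

1. Advance $t'$ to $\sigma(m+\sqrt d)$. By (b) the left-hand side is at least $d/2\ge\sqrt d$, and by (d) we have $\kappa\le d^4$.
2. Move $t$ back to the start of the parent. While $t\ge\sigma(m-d)$, the left-hand side is at least $\sqrt d$ and $\kappa\le d^4$. While $\sigma(m-2k)\le t<\sigma(m-k)$, with $k$ as in (d), it is at least $k$ and $\kappa\le(2k)^4$.
3. Advance $t'$ to the end of the parent. While $\sigma(u)\le t'\le\sigma(2u)$, with $u$ as in (c), the left-hand side is at least $\sqrt u$. Condition (d) with $2u\le k<4u$ gives $\kappa\le(4u)^4$.

Call a leaf *good* if it and all its ancestors other than the root are regular. For a good leaf, start with $t=t'$ at its beginning and advance $t'$ to its end. During this move $B(t')\ge B(t)$ and $\kappa\le r^4$. Then enlarge the interval from child to parent until the root is reached.

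The result is a growth path along which a segment of length $l$ has $G\ge\frac12l^{1/8}-C_r$. Each length occurs once, so the cost is at most a constant $R_0(r)$. Distinct good leaves start at distinct sites, since they are disjoint and each rises by more than $2A$.

*Most of the weight is good.* Let $b(H)$ be the mean weight of the leaves that belong to irregular children of an $H$-slope. The Cauchy–Schwarz inequality and equations (21) and (22) give
$$b(H)\le C\int_0^H\big[(H-u)\,u^{-1/4}+u^{1/2}\big]\psi''(u)\,du\le C\,\psi(H)\,\hat H^{-1/4}.\tag{27}$$
The term $u^{1/2}$ accounts for the levels $m>H-\sqrt u$.

The mean weight of the leaves that are not good is at most the mean sum of $b$ over all slopes of height at least $r$ in the tree. Let $U_0=H,U_1,\dots$ be the Markov chain with transition density $(U-u)\psi''(u)/\psi(U)$ on $0<u<U$. Iterating the Poisson mean formula writes that sum as
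$$\psi(H)\,\mathbb E\sum_{k:\,U_k\ge r}\frac{b(U_k)}{\psi(U_k)}\le C\psi(H)\,\mathbb E\sum_{k:\,U_k\ge r}\hat U_k^{-1/4}\le C\,r^{-1/4}\,\psi(H).\tag{28}$$
For the last step, apply equation (23) with $\epsilon=\hat U/(2U)$. It shows that each transition at least halves $\hat U$ with probability at least $c$. As $\hat U_k$ never increases, the chain spends a bounded mean number of steps in each dyadic range of $\hat U$.

Now choose $r$ large, depending only on $\epsilon$ and $A$. By equations (24) and (28), with probability at least $1-9\epsilon$ the good leaves weigh at least $\frac12c\epsilon^{\phi-1}\psi(H)$. Each weighs at most $\psi(r)$. On this event equation (10) gives
$$R(v_H,\mathrm{diag})\le C_\epsilon/\psi(H),\tag{29}$$
where $v_H$ is the segment corresponding to the root, provided that it lies in $[0,N]$.

*Attaching the root to $o$.* Consider the finitely many heights $H=k\alpha N/L$ with integers $1\le k\le\alpha^{-2}$. By equation (11), for small $\alpha$ one of them lies in $[D-\Delta/2,D]$ with probability close to one. For each of these heights take as root the first $H$-slope of $B$. With $\epsilon\ll\alpha^2$, the events leading to equation (29) hold for all of them together with probability close to one.

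For the height in $[D-\Delta/2,D]$, the root ends by time $t_N$, because $H\le D$. Also $G(v_H)\ge D'+\Delta/2-2A>D'$, so $v_H$ is central. Equations (6) and (29) yield
$$1/\mathcal J\le C_\epsilon/\psi(H)+2Ne^{2A-\Delta/2}.$$
By equation (21), $\psi(H)\ge c_\alpha(N/L)L^{\phi-1}=c_\alpha M$. The last term is negligible by equation (11). This completes the proof of equation (12).

## Results for the coalescence time and position

**(i) Arbitrary sequence.** *Let $D>0$. The pair $(\mathcal T,Q)$ can be coupled with a unit exponential variable $\mathcal E$ and a site $Q_o$ of law $J(z)/\mathcal J$, with $Q_o$ independent of $\mathcal E$, so that*
$$\Big|\frac{\tau}{\tau_K}-1\Big|\le4\eta^2,\qquad \Big\langle\Big|\frac{\mathcal T}{\tau_K}-\mathcal E\Big|\Big\rangle\le7\eta+16\eta^2,\qquad \mathrm{Prob}(Q\ne Q_o)\le4\eta.\tag{30}$$

To see this, run the process from $(0,N)$ until it reaches $o$ or the diagonal. In the first case, continue it with an independent process started at $o$. Equations (7) and (9) give $\langle|\mathcal T-\mathcal T_o|\rangle\le(4\eta^2+4\eta)\tau_K$ and the bound on $Q$. Equation (8) then gives the middle bound. The first bound follows from $\langle\mathcal T_o\rangle\le\tau\le\langle\mathcal T_o\rangle+t_{\rm rel}$, where the left inequality comes from the monotone coupling. No bound on the $g_i$ is needed, and the errors are small as soon as $\Delta-4\ln N$ is large.

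As a check, take a long homopolymer with $g_i=g>0$. Far from the ends the segment length is a biased random walk, so $J\simeq2(1-e^{-g})$. Hence $\tau\simeq e^{Ng}/[2N(1-e^{-g})^3]$. For small $g$, with $2|f|=Ng$, this reads $\tau/N^2\simeq e^{2|f|}/(16|f|^3)$. That is the leading term of the Kramers formula of reference [2].

**(ii) Coalescence time for a random sequence.** *For any $\mu=\mu_N\ge0$, the law of $\mathcal T/\tau$ converges in probability to the unit exponential, the time becomes independent of the position, and*
$$\tau\asymp\frac{Z}{N\,(\mu+N^{-1/2})^{(3-\sqrt5)/2}}.\tag{31}$$

Indeed, $J\le2$ implies $J\le2J^{1/4}$, so equation (12) gives $\mathcal J\asymp M$. The statement then follows from equations (11) and (30).

At the melting point, $\tau\asymp Z\,N^{-(1+\sqrt5)/4}$. Since $\ln Z=D+O(\ln N)$, this contains the logarithmic estimate $\ln\tau\simeq D$ of reference [4] and supplies its power-law correction. For $N^{-1/2}\ll\mu\ll1$ the current per site is of order $\mu^{0.381\dots}$, whereas for a homopolymer it is linear in $\mu$.

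**(iii) Coalescence position for a random sequence.** Define the participation numbers $\mathcal N_q=\big(\sum_z\rho(z)^q\big)^{1/(1-q)}$, extended by continuity to $q=1$ and $q=\infty$. *For every fixed $0<q\le\infty$,*
$$\mathcal N_q\asymp N\,(\mu+N^{-1/2})^{(3-\sqrt5)/2}.\tag{32}$$
*For every fixed $0<p<1$, the smallest set of sites that carries probability $p$ has a size of the same order.*

By equation (30), $\rho(z)\le J(z)/\mathcal J+4\eta$. Hence $\max\rho\lesssim1/M$. For $q\le1/4$, equation (12) also gives
$$\sum_z\rho(z)^q\le\mathcal J^{-q}\sum_zJ(z)^q+(N+1)(4\eta)^q\lesssim M^{1-q}.$$
Since $\mathcal N_q$ is non-increasing in $q$, these two bounds prove equation (32).

The bound on $\max\rho$ shows that a set of probability $p$ has $\gtrsim M$ sites. Conversely, at most $M/s$ sites have $\rho\ge s/M$. The others carry at most $(s/M)^{3/4}\sum\rho^{1/4}\lesssim s^{3/4}$, which is small for small $s$.

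At the melting point all generalised dimensions $\lim\ln\mathcal N_q/\ln N$ with $q>0$ thus equal $(1+\sqrt5)/4=0.809\dots$ The reason is visible in equation (5). A site matters only if a single closed bp placed there is likely to grow into the most stable segment, and near the melting point most sites are screened by weak regions on some scale.

Reference [2] suggested that first passage in a random landscape could be obtained from the homopolymer solution by subordination. A change of clock common to both forks leaves $\rho$ unchanged. By equation (32), such a change cannot describe a given long random sequence near its melting point.

## Conclusions

We have extended the Kramers description of bubble coalescence from linear potentials to arbitrary sequences, with explicit errors. For random sequences we have found the order of the prefactor and of the number of coalescence sites, uniformly from the melting point to the strongly bound regime. Both are governed by the golden mean, with no logarithmic corrections.

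The results concern the two-fork model of reference [2]. In a real molecule a sufficiently long barrier will also nucleate internal bubbles, which this model excludes. We have not treated random barriers above their melting temperature. It also remains open whether $\mathcal J/M$ has a limit distribution at the melting point.
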